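# Optimal Rendezvous and Faster Exploration in Temporal Graphs via Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connected temporal graph is a sequence of connected graphs on a common set of $n$ vertices. Dogeas, Erlebach, Kammer, Meintrup and Moses Jr. showed that such a graph with $r$ automorphism orbits can be explored in $O(rn^{1+\epsilon})$ time steps. They also showed that two agents without common vertex labels can always meet in $O(n^{1+\epsilon})$ time steps. Work of Kammer, Kiefer and Meintrup replaces the factor $n^\epsilon$ by $\log^3 n$.

We prove that the agents can meet in $O(n\log n)$ time steps, which matches the known lower bound. For exploration we prove the bound
$$O\big(\min\{\,rn\log(2n/r),\ rn+n\log^3 n\,\}\big).$$
The worst-case exploration time is therefore $\Theta(n\log n)$ for bounded $r$, and $\Theta(rn)$ for all $r\ge\log^3 n$. The bounds also hold with the number of Weisfeiler–Leman fibres in place of $r$, and the walks can be computed in deterministic polynomial time.

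## 1 Introduction

In many networks the links are available only at certain times. Temporal graphs model this by a sequence of *snapshots* on a fixed vertex set, one for each time step. An agent may cross one edge of the current snapshot or wait. Throughout, every snapshot is connected, and the agents know the whole sequence in advance.

We consider two problems. The *temporal exploration problem* (TEXP) asks for a walk from a given vertex that visits all vertices as early as possible. In the *temporal rendezvous problem* (TRP), two agents must meet although they cannot communicate and may use different names for the vertices.

Exploration needs $\Theta(n^2)$ time steps in the worst case [10]. Dogeas et al. [8] found that symmetry helps. They proved the bound $O(rn^{1+\epsilon})$ for temporal graphs with $r$ automorphism orbits, and derived the bound $O(n^{1+\epsilon})$ for TRP in all connected temporal graphs. Their lower bounds are $\Omega(rn)$ for TEXP and, already for one orbit, $\Omega(n\log n)$ for both problems. They asked for these gaps to be reduced.

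### 1.1 Our Contributions

Following Kammer, Kiefer and Meintrup [11], we use the number $q$ of fibres of the two-dimensional Weisfeiler–Leman colouring. It satisfies $q\le r$, and every upper bound below also holds with $r$ in place of $q$.

| Problem | [8] | From [11] | This paper | Lower bound [8] |
|---|---|---|---|---|
| TRP | $O(n^{1+\epsilon})$ | $O(n\log^3n)$ | $O(n\log n)$ | $\Omega(n\log n)$ |
| TEXP, $r=O(1)$ | $O(n^{1+\epsilon})$ | $O(n\log^3n)$ | $O(n\log n)$ | $\Omega(n\log n)$ |
| TEXP, $r\ge\log^3n$ | $O(rn^{1+\epsilon})$ | $O(rn\log^3n)$ | $O(rn)$ | $\Omega(rn)$ |

**Rendezvous.** Deterministic agents can meet in $O(n\log n)$ time steps. With private coins, two agents running the same program can meet in expected time $O(n)$. Both bounds are optimal (Theorem 12).

**Exploration.** We prove the bounds $O(qn\log(2n/q))$ in Theorem 8 and $O(qn+n\log^3n)$ in Theorem 11. Consider the worst case over temporal graphs with at most $n$ vertices and at most $r$ orbits. Our bounds determine it up to a constant factor when $r=O(1)$ and when $r=\Omega(\log^3n)$. Between these ranges we do not match the lower bound $\Omega(rn+n\log n)$. The remaining gap is a factor $O(\min\{r,\log n,(\log^3n)/r\})$.

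### 1.2 Technical Overview and Challenges

The constructions in [8, 11] join two recursively built walks by a *connector*, a period used only to reach a good start vertex for the second walk. Connectors cost time, and the two walks still overlap. Both losses occur at each of $\log n$ scales.

To remove these losses, consider a single fibre and an interval of $k$ steps. If noticeably more than $k$ vertices are reachable in such intervals, then short connectors suffice and the losses form a convergent series. If few vertices are reachable, we show that the fibre is arranged around a cycle (Lemma 2). The agent can then keep moving in one direction and see $\Omega(k)$ distinct vertices (Lemma 4). Combining the two cases gives a random walk of linear length that visits each vertex with constant probability (Theorem 6).

For many fibres, the challenge is that even one fibre may need logarithmically many such walks. Different parts of the graph must therefore share the same time steps. We divide the vertices into classes with exponentially increasing weights. Maximum flows steer the agent towards a constant fraction of the unvisited weight (Lemma 10). The number of rounds then becomes the *sum* of the number of classes and $\log n$, instead of their product.

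### 1.3 Related Work

**Exploration.** TEXP goes back to Michail and Spirakis [13]. The closest work to ours is [8] and [11]. The latter explores a fibre $S$ in $O(q|S|\log^3|S|+n\log^2|S|)$ time steps by a walk computable in polynomial time, which yields the entries in the table. We take Lemma 1 and dyadic connectors from [8]. The use of Weisfeiler–Leman colourings, doubly stochastic connectors, collision counting and conditional expectations follows [11].

For snapshots of maximum degree $\Delta$, Bastide et al. [3] prove the bound $O(n^{3/2}\sqrt{\Delta\log n})$. Carnevale [5] proves the lower bound $\Omega(\Delta n\log(n/\Delta))$. Theorem 11 shows that the orbit number admits no such product lower bound.

**Rendezvous.** Asymmetric rendezvous is due to Alpern [1]. The problem TRP, and its reduction to searching a smallest class of vertices, are from [8].

**Other Related Work.** Lemma 2 is a version for coherent colourings of a theorem of DeVos and Mohar [7] on vertex-transitive graphs. They also define heights by counting set differences. Our proof further uses the isoperimetric averaging of [2, 6], which was extended to association schemes in [14], and a packing argument in the spirit of [4]. The flow argument is an instance of Edmonds' greedy algorithm [9]. The weights play the role of random ranks in packet routing [12].

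## 2 Preliminaries

**Basic terminology.** We write $[k]=\{1,\dots,k\}$, and logarithms have base 2. For $a\in\mathbb Z_m$, let $\|a\|$ be its distance from $0$ on the $m$-cycle. Let $\mathcal G=(G_1,\dots,G_\ell)$ be a connected temporal graph on a set $V$ of $n$ vertices. The lifetime $\ell$ is assumed long enough for the walks we construct. An *automorphism* is a permutation of $V$ that preserves every snapshot.

We identify relations with directed graphs, and write $D(A)$ for the set of out-neighbours of $A$. A *walk* in a sequence $D_1,D_2,\dots$ of reflexive relations is a sequence $x_0,x_1,\dots$ with $x_t\in D_t(x_{t-1})$. Snapshots are regarded as reflexive relations.

If every $D_t$ is strongly connected, the set of reachable vertices grows in each step until it contains all vertices. In particular, any vertex of $\mathcal G$ can be reached within $n$ steps [10]. A relation is *biregular* between $S$ and $S'$ if its restriction to $S\times S'$ has constant out-degree on $S$ and constant in-degree on $S'$.

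**Coherent colourings.** A colouring $\chi$ of the ordered pairs of a finite set is *coherent* if it has the following properties.

- **(C1)** $\chi(x,y)$ determines $\chi(y,x)$ and whether $x=y$.
- **(C2)** For all colours $a,b$, the number of $z$ with $\chi(x,z)=a$ and $\chi(z,y)=b$ depends only on $\chi(x,y)$.

A relation or a function of pairs is *invariant* if it depends only on the colour. Invariant relations are closed under Boolean operations, transposition and composition. The *fibres* are the classes of vertices with equal $\chi(x,x)$. By (C1) and (C2), an invariant relation is biregular between any two fibres. A coherent colouring with one fibre is *homogeneous*. The restriction of a coherent colouring to a fibre is homogeneous.

The Weisfeiler–Leman algorithm [15] computes, in polynomial time, the coarsest coherent colouring for which all snapshots are invariant. The names of its colours do not depend on the vertex labels. We fix this colouring for $\mathcal G$ and let $q$ be its number of fibres. The orbits of the automorphism group on pairs also form a coherent colouring, so $q\le r$.

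**Temporal Rendezvous Problem.** Each of two agents receives a program. An adversary then chooses their start vertices and a separate vertex labelling for each agent. An agent sees $\mathcal G$ and its own position under its labelling. The agents start simultaneously, and they meet when they occupy the same vertex at the same time.

The following is the lane argument of [8], stated for directed relations.

**Lemma 1.** *Let $D_1,D_2,\dots$ be reflexive, strongly connected relations on a set partitioned into $p$ classes. Suppose that each $D_t$ is biregular between any two classes. Let $S,S'$ be classes.*

*(a) Any $p-1$ consecutive steps lead from $X\subseteq S$ to at least $|X||S'|/|S|$ vertices of $S'$.*

*(b) The composition of any $2p-1$ consecutive relations, restricted to $S$, is strongly connected.*

*Proof.* The quotient relations on the classes are strongly connected. They therefore contain a walk from $S$ to $S'$ with $p-1$ steps. Taking out-neighbours along a nonempty biregular relation does not decrease the density of a set in its class. This proves (a).

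For (b), let $\emptyset\ne X\subsetneq S$ have density $\alpha$. After $p-1$ steps, the reachable set has density at least $\alpha$ in every class. After one more step, it has density greater than $\alpha$ in some class. After $p-1$ further steps, this holds in $S$. So $X$ is not closed under the restricted composition. ∎

## 3 Utilities for Homogeneous Colourings

In this section $\Omega$ is a set of $N$ vertices with a homogeneous colouring $\chi$. A *homogeneous sequence* is a sequence of invariant, reflexive, strongly connected relations on $\Omega$. For an interval $I$ of steps, let $\nu(I)$ be the number of vertices reachable from a vertex during $I$. It does not depend on the vertex.

A *sweep of size $a$* is a random walk, not necessarily Markovian, with two properties:

- its first and last vertices are each uniform on $\Omega$;
- it visits every vertex with probability at least $a/N$.

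Waiting at a uniform vertex is a sweep of size 1. A sweep of a subsequence gives a sweep of the whole sequence by waiting in the other steps.

Our goal is a sweep of linear size for every interval in which few vertices are reachable. We first show that one large set with a small boundary forces a cyclic structure.

**Lemma 2.** *There is an absolute constant $C_1$ with the following property. Let $w\ge2$, and let $A\subseteq\Omega$ satisfy $w^{C_1}\le|A|\le N/2$. Let $H$ be the undirected graph underlying a union of invariant relations $D$, each with $|D(A)\setminus A|\le w$. Suppose that $H$ is connected.*

*Then there are $m\ge\max\{5,N/w^{C_1}\}$ and a surjection $\pi:\Omega\to\mathbb Z_m$ such that $\|\pi(x)-\pi(y)\|$ is invariant and is at most $w^{C_1}$ on the edges of $H$.*

*Proof.* The distance $d$ in $H$ is invariant, so all balls $B(x,\rho)$ of radius $\rho$ have the same size $\beta(\rho)$. Implied constants in this proof do not depend on $C_1$.

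*Step 1: balls grow linearly.* For a colour $c$, put
$$\partial(c)=N\Pr[x\in A,\ y\notin A],$$
where $(x,y)$ is a uniform pair of colour $c$. Both $x$ and $y$ are uniform on $\Omega$. Hence $\partial$ is unchanged by transposition, and $\partial(c)\le w$ for the colours of edges of $H$.

Suppose some triple has $\chi(x,z)=a$, $\chi(z,y)=b$ and $\chi(x,y)=c$. In a uniform such triple, each of the three pairs is uniform in its colour class, by coherence. Thus $\partial(c)\le\partial(a)+\partial(b)$. It follows that $\partial(\chi(x,y))\le w\,d(x,y)$.

Let $L=\lfloor|A|/(4w)\rfloor$. Choosing $x$ uniformly, and then $y$ uniformly in $B(x,L)$, gives
$$|A|/4\ge wL\ge|A|\big(1-|A|/\beta(L)\big).$$
So $\beta(L)\le\frac43|A|$. In particular $\beta(L)\le11wL$ and $\beta(L)<N$. There is therefore a shortest path of length $2\lfloor L/2\rfloor$. By coherence and homogeneity, every vertex $o$ is the midpoint of such a path. Fix one for each $o$.

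*Step 2: at some scale, balls resemble intervals.* Put $u_i=2001^i$ and $\rho_i=(u_i-1)/2$, so that $\rho_{i+1}=1000u_i+\rho_i$. Let $J$ be maximal with $\rho_J\le L/2$.

For $i<J$, take vertices $o_{-1000},\dots,o_{1000}$ at spacing $u_i$ on the path through $o=o_0$. Their balls of radius $\rho_i$ are disjoint and lie in $B(o,\rho_{i+1})$. Hence $\beta(\rho_i)/u_i$ is nondecreasing for $i\le J$.

Call $i$ *bad* if, for some $o$, a vertex of $B(o,1000u_i)$ has distance at least $u_i$ from every $o_j$. Such a vertex supplies one more disjoint ball, so the ratio grows by a factor of at least $2002/2001$. The ratio starts at 1 and ends at no more than $11wL/u_J=O(w)$. There are thus only $O(\log w)$ bad indices.

If $C_1$ is large, some $i<J$ with $i=O(\log w)$ is not bad. Fix it, and note that $\beta(\rho_{i+1})\le w^{O(1)}$. **From now on, distances and radii are measured in units of $u_i$.** For a centre $o$ and $x\in B(o,1000)$, choose an index $p(x)$ with $d(x,o_{p(x)})<1$. Then $p(o_j)=j$, and
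$$\big|d(x,y)-|p(x)-p(y)|\big|<2,\qquad \big|d(o,x)-|p(x)|\big|<1. \tag{1}$$

*Step 3: exact heights.* Write $B_x=B(x,500)$. The function $F(x,y)=|B_y\setminus B_x|$ is invariant and symmetric. For $x\in B(o,100)$, define its *height* with respect to $o$ by
$$h(x)=|\{z\in B_x:p(z)>0\}|.$$
We claim that, for $x,y\in B(o,100)$,
$$p(y)-p(x)\ge4\quad\Longrightarrow\quad h(y)-h(x)=F(x,y)>0. \tag{2}$$
Let $z\in B_x$ with $p(z)>0$. If $p(z)\ge p(y)$, then (1) gives $d(y,z)<d(x,z)$. Otherwise $d(y,z)<102$. In both cases $z\in B_y$. Symmetrically, every $z\in B_y$ with $p(z)\le0$ lies in $B_x$. This proves the equality in (2). The vertex $o_{p(y)+498}$ lies in $B_y\setminus B_x$, which proves positivity.

For $d(x,y)\le20$, define the invariant function
$$\delta(x,y)=\max\{|F(z,x)-F(z,y)|:d(x,z)=40\}.$$
Suppose also that $x,y\in B(o,50)$. By (1), each such $z$ has $p(z)$ at least 4 above both $p(x)$ and $p(y)$, or at least 4 below both. So (2) yields
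$$\delta(x,y)=|h(x)-h(y)|. \tag{3}$$

*Step 4: the cycle.* Write $x\sim y$ if $d(x,y)\le20$ and $\delta(x,y)=0$. By (1) and (2), vertices of equal height have distance less than 5. Hence, for $x\in B(o,20)$, the vertices $y\sim x$ are exactly those of height $h(x)$. So $\sim$ is an invariant equivalence relation. Call its classes *layers*.

Write $x\approx y$ if $d(x,y)\le10$, $\delta(x,y)>0$, and no $z$ within distance 20 of both satisfies
$$\max\{\delta(x,z),\delta(z,y)\}<\delta(x,y).$$
This relation is invariant and symmetric. By (3), the displayed inequality says that the height of $z$ is strictly between those of $x$ and $y$.

Take $o=x$. By (2), there is a next attained height above $h(x)$, and it is at most $h(o_4)$. Its vertices $y$ satisfy $-3\le p(y)\le7$, so $d(x,y)<8$ and $x\approx y$. Any one of them also shows that no higher vertex is related to $x$. The same holds below $h(x)$. The $\approx$-neighbours of $x$ therefore form exactly two layers. Since $\approx$ is symmetric, it induces a 2-regular graph on the layers.

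Finally, let $xy$ be an edge of $H$. Take $o=x$ and suppose $h(y)\ge h(x)$, the other case being symmetric. Every $z$ with $h(x)\le h(z)\le h(y)$ satisfies $-3\le p(z)\le4$. These vertices lie in $B(x,5)$ and have pairwise distances less than 9. Those of consecutive attained heights are thus related by $\approx$. Hence the layers of $x$ and $y$ are joined by a path of length at most $|B(x,5)|\le w^{O(1)}$.

As $H$ is connected, the layers form a single cycle. Let $\pi$ number them cyclically. Distance on the cycle is invariant because $\sim$ and $\approx$ are. Each layer has at most $w^{O(1)}$ vertices, and $o_0,o_4,\dots,o_{16}$ lie in five different layers. The lemma follows for large $C_1$. ∎

The next lemma uses such a map to pass to a cyclic group $Z$. We give $Z$ the homogeneous colouring $(x,y)\mapsto y-x$, and identify a set $\Delta\subseteq Z$ with the relation $y-x\in\Delta$. Some care is needed because different vertices may see the cycle with opposite orientations.

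**Lemma 3.** *Let $D_1,\dots,D_k$ be a homogeneous sequence. Let $\pi:\Omega\to\mathbb Z_m$, $m\ge5$, be a surjection for which $\|\pi(x)-\pi(y)\|$ is invariant. Then there are a subgroup $Z\le\mathbb Z_m$ of index at most 2 and generating sets $\Delta_1,\dots,\Delta_{\lfloor k/3\rfloor}$ of $Z$, each containing $0$, with the following properties.*

*(a) $|\Delta_1+\dots+\Delta_{\lfloor k/3\rfloor}|\le\nu([k])$.*

*(b) A sweep of $(\Delta_j)$ yields a sweep of $(D_t)$ of the same size.*

*(c) If $\|\pi(x)-\pi(y)\|\le\eta$ on all arcs of all $D_t$, then $\|a\|\le3\eta$ for all $a\in\Delta_j$ and all $j$.*

*Proof.* Let $c$ be the colour of some pair $(x,x')$ with $\pi(x')=\pi(x)+1$. Every pair $(x,x')$ of colour $c$ has a *sign* $\sigma=\pi(x')-\pi(x)\in\{\pm1\}$, and we call $x'$ a *successor* of $x$. Every vertex has a successor.

An element $a\in\mathbb Z_m$ is determined by $\|a\|$ and $\|a-1\|$. Hence $\sigma\cdot(\pi(y)-\pi(x))$ is determined by $\chi(x,y)$ and $\chi(y,x')$. By (C2), for every invariant relation $E$ and every $a$,
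$$|\{y\in E(x):\sigma\cdot(\pi(y)-\pi(x))=a\}|\ \text{ is the same for all pairs $(x,x')$ of colour $c$.} \tag{4}$$

Let $\Omega^+$ be the set of vertices with a successor of sign $+1$. We claim that it is a class of an invariant equivalence relation $\equiv$ with at most two classes. This is clear if $\Omega^+=\Omega$.

Otherwise, some vertex has all its successors at the same value of $\pi$. By (C2) every vertex does, so each $x$ has a well-defined sign $\sigma(x)$. Choosing a successor $x'$ of $x$ and applying (C2) shows that
$$e(x,y)=\sigma(x)(\pi(y)-\pi(x))$$
is invariant. Since $e(y,x')-e(y,x)=\sigma(x)\sigma(y)$, another application of (C2) shows that $\sigma(x)\sigma(y)$ is invariant. This proves the claim.

Translate $\pi$ so that $0\in Z:=\pi(\Omega^+)$. Applying (4) to $\equiv$ gives $Z-z=Z$ for all $z\in Z$, so $Z$ is a subgroup. The classes of an invariant equivalence relation have equal sizes. Thus $|\Omega^+|\ge N/2$ and $|Z|\ge m/2$, and the *cells* $\Omega^+\cap\pi^{-1}(z)$, $z\in Z$, have equal sizes.

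Let $E_j$ be the composition of $D_{3j-2},D_{3j-1},D_{3j}$, intersected with $\equiv$. By (4), the set $\Delta_j=\pi(E_j(x))-\pi(x)$ does not depend on $x\in\Omega^+$. Each $D_t$ is biregular between the classes of $\equiv$, because its parts inside and outside $\equiv$ are invariant. By Lemma 1(b), $E_j$ is strongly connected on $\Omega^+$, so $\Delta_j$ generates $Z$. Properties (a) and (c) follow from the definition of $\Delta_j$.

For (b), apply (4) to $E_j$ and its transpose. For $a\in\Delta_j$, the relation $E_j$ is nonempty and biregular between the cells over $z$ and $z+a$. Given a walk in $Z$, start uniformly in its first cell and repeatedly move to a uniform $E_j$-neighbour in the next cell. Each position is then uniform in its cell.

A sweep of size $s$ thus lifts to a walk with uniform endpoints in $\Omega^+$ that visits each vertex of $\Omega^+$ with probability at least $s/|\Omega^+|$. If $\equiv$ has a second class, the same construction works there with a translate of $-\pi$. By (4), it has the same $Z$ and $\Delta_j$. Choosing the class uniformly proves (b). ∎

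We now apply these two lemmas twice. The first application makes the steps commute. This lets us find one set that has a small boundary in many steps, so that the second application makes all those steps short on a common cycle.

**Lemma 4.** *There is an absolute integer constant $C_2$ with the following property. Let $w\ge2$ and $w^{C_2}\le k\le N/w^{C_2}$. Every homogeneous sequence $D_1,\dots,D_k$ with $\nu([k])\le wk$ has a sweep of size $k/40$.*

*Proof.* Implied constants do not depend on $C_2$, which is chosen sufficiently large at the end.

Let $R_t$ be the set reachable from a fixed vertex in the first $t$ steps. Then $t<|R_t|\le wk\le N/2$. Some $t$ with $k/2\le t<k$ satisfies $|R_{t+1}\setminus R_t|\le3w$. Apply Lemma 2 to $A=R_t$ and the single relation $D_{t+1}$, with parameter $3w$. Then apply Lemma 3 to the whole sequence. We obtain $k'=\lfloor k/3\rfloor$ generating sets $\Delta_j$ of a cyclic group $Z$ with
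$$|Z|\ge N/w^{O(1)}\ge2wk,\qquad|\Delta_1+\dots+\Delta_{k'}|\le wk.$$

Put $A_0=\{0\}$ and $A_{i+1}=A_i+\Delta_j$, where $j$ is an index not used before that maximizes the size of this sum. Then $i<|A_i|\le wk$. Some $i\in[k'/4,k'/2]$ satisfies $|A_{i+1}\setminus A_i|\le20w$. By the greedy choice,
$$|(A_i+\Delta_j)\setminus A_i|\le20w$$
for every index $j$ not used in $A_i$. Keep these at least $k'/2$ indices, in their original order.

Apply Lemma 2 to $A_i\subseteq Z$ and all the kept relations, with parameter $20w$. Then apply Lemma 3 to the kept sequence. This gives at least $k/20$ generating sets of a nontrivial subgroup $Z'\le\mathbb Z_{m'}$, where $m'\ge N/w^{O(1)}$. All their elements satisfy $\|a\|\le\eta$ for some $\eta\le w^{O(1)}$.

From each set choose a nonzero element, represented by an integer in $[-\eta,\eta]$. At least half of these integers have the same sign. Start at a uniform element of $Z'$, make the moves of that sign, and wait otherwise. Since $k\eta<m'$, at least $k/40$ distinct elements are visited. By translation invariance, this is a sweep of size $k/40$. Lift it twice by Lemma 3(b). ∎

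## 4 Upper Bounds for TEXP

We first construct a sweep of linear size for every homogeneous sequence. Put $\epsilon=1/C_2$ and
$$g(x)=x\min\{x,N/x\}^{\epsilon}\qquad(x>0).$$
This function is nondecreasing, and $g(ax)\ge a^2g(x)$ for $0<a\le1$. It will be the threshold between slow and fast growth of the reachable set.

We will divide time into blocks that have good sweeps, and give up some blocks to serve as connectors. The next lemma makes this selection. A *gap* of a family of disjoint intervals is the interval between two consecutive members.

**Lemma 5.** *Let $[K]$, with $K\le N$, be partitioned into intervals called blocks. There is a family $\mathcal F$ of pairwise non-adjacent blocks, of total length at least $K/10$, such that*
$$\sum_{I<I'\text{ in }\mathcal F}\frac{|I||I'|}{g(\operatorname{gap}(I,I'))}=O(K).$$
*Here $\operatorname{gap}(I,I')$ is the length of the longest gap between $I$ and $I'$.*

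*Proof.* View step $t$ as the real interval $(t-1,t]$. For $1\le2^j\le N$, let
$$\theta_j=\min\{2^j,N/2^j\}^{-\epsilon/3}.$$
Then $\sum_j\theta_j=O(1)$. Fix an absolute constant $\alpha>0$ with $\alpha\sum_j\theta_j\le1/4$.

For each level $j$, place *holes* of length $\alpha\theta_j2^j$ with period $2^j$ and a uniform offset. Delete a block $I$ if it meets a hole of a level $j$ with $2^j\ge8|I|$. This has probability at most
$$\sum_{j:\,2^j\ge8|I|}\big(|I|2^{-j}+\alpha\theta_j\big)\le\tfrac12.$$
Fix offsets for which the surviving blocks have total length at least $K/2$.

Process the survivors in order of decreasing length. Accept a block unless it has distance less than $|I|$ from an already accepted block $I$. A rejected block lies in the interval of length $5|I|$ concentric with such an $I$. So the accepted family $\mathcal F$ has total length at least $K/10$. Every gap is at least as long as each adjacent member of $\mathcal F$.

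Let $s<t$ be steps in different members of $\mathcal F$, with $2^j\le t-s<2^{j+1}$. If a member meeting $[s,t]$ is longer than $2^j/16$, then so is some gap between $s$ and $t$. Otherwise $j\ge4$, and $[s,t]$ contains a hole of level $j-1$ that no member meets. In both cases, some gap between $s$ and $t$ has length at least $\alpha\theta_j2^j/4$. Moreover,
$$g(\alpha\theta_j2^j/4)\ge(\alpha\theta_j/4)^2\,2^j\theta_j^{-3}=\Omega(2^j/\theta_j).$$
There are at most $K2^j$ such pairs $(s,t)$ for each $j$. The required sum is therefore $O(K\sum_j\theta_j)=O(K)$. ∎

**Theorem 6.** *There is an absolute constant $\gamma>0$ such that every homogeneous sequence of length $N$ on $N$ vertices has a sweep of size $\gamma N$.*

*Proof.* We use only the first $K=\lfloor N/2^{C_2}\rfloor$ steps. If $K=0$, waiting suffices. Call an interval $I\subseteq[K]$ *thin* if $\nu(I)<g(|I|)$.

Partition $[K]$ into blocks from left to right. At the first unassigned step, let $k$ be the length of the longest thin interval starting there, or $0$ if there is none. The next block has length $k+1$, or length $k$ if only $k$ steps remain. This partition has two properties.

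1. Every block $I$ has a sweep of size $\Omega(|I|)$. If $k<2^{C_2}$, waiting suffices. Otherwise, apply Lemma 4 with $w=\min\{k,N/k\}^\epsilon\ge2$.
2. A union of consecutive blocks that excludes the last block is not thin. This follows from the maximality in the choice of its first block.

Take $\mathcal F$ from Lemma 5, and start at a uniform vertex. In each member of $\mathcal F$, follow its sweep, conditioned on starting at the current vertex. In each gap, go to a uniformly chosen vertex among those reachable during that gap. Wait before the first member and after the last.

Each of these transitions is doubly stochastic. By property 2, the transition matrix of a gap of length $k$ has entries at most $1/g(k)$.

Fix a vertex $v$. Let $A_I$ be the event that the sweep of $I\in\mathcal F$ visits $v$. Its probability is $p_I=\Omega(|I|/N)$. A doubly stochastic matrix does not increase the largest entry of a distribution. So, given the walk up to the end of $I$, a later member $I'$ starts at any given vertex with probability at most $1/g(\operatorname{gap}(I,I'))$. Hence
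$$\Pr[A_I\cap A_{I'}]\le\frac{N\,p_Ip_{I'}}{g(\operatorname{gap}(I,I'))}.$$
Let $Y=\sum_{I\in\mathcal F}\frac{|I|}{Np_I}\mathbf 1_{A_I}$. Then $\mathbb EY\ge K/(10N)$, and Lemma 5 gives
$$\mathbb EY^2\le\sum_I\frac{|I|^2}{N^2p_I}+\frac2N\sum_{I<I'}\frac{|I||I'|}{g(\operatorname{gap}(I,I'))}=O(K/N).$$
Thus $v$ is visited with probability at least $(\mathbb EY)^2/\mathbb EY^2=\Omega(K/N)=\Omega(1)$. ∎

We return to the temporal graph $\mathcal G$ with $q$ fibres.

**Corollary 7.** *Let $S$ be a fibre. From any vertex at any time, there is a random walk of $n+2q|S|$ steps that ends in $S$ and visits each vertex of $S$ with probability at least $\gamma$. Consequently, $S$ can be explored in $O((n+q|S|)\log(2|S|))$ time steps.*

*Proof.* Reserve $n$ steps, and divide the following steps into $|S|$ groups of $2q$. By Lemma 1(b), reachability within these groups is a homogeneous sequence on $S$. Sample the sweep of Theorem 6, and use the reserved steps to reach its first vertex.

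By averaging, some outcome visits a $\gamma$ fraction of the unvisited vertices of $S$. Repeating this $O(\log(2|S|))$ times visits all of them. ∎

**Theorem 8.** *A connected temporal graph with $n$ vertices and $q$ fibres can be explored from any vertex in $O(qn\log(2n/q))$ time steps.*

*Proof.* Treating each fibre once by Corollary 7 takes $3qn$ steps, and some outcome visits a $\gamma$ fraction of all unvisited vertices. After $O(\log(2n/q))$ repetitions, at most $q$ vertices remain. Visit each of them in $n$ steps. ∎

We now prove the bound for many fibres, which does not use Section 3. We may assume that $n$ is large. Let $S_x$ be the fibre of $x$, and put
$$b(x)=\Big\lceil\frac{n}{q|S_x|}\Big\rceil,\qquad\mu(x)=\frac{b(x)}{b(V)}.$$
For a function on vertices, its value on a set denotes the sum over that set. Thus $n\le b(V)\le2n$. Our random walk will have distribution $\mu$ whenever it starts searching for unvisited vertices.

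A *window* is an interval of $2q$ steps. A *flow* in a window is a family of walks with nonnegative weights. The walks start at the beginning of the window and may end at any time in it. The *load* at $(x,t)$ is the total weight of the walks that are at $x$ at time $t$. We first show that every vertex can receive a large flow.

**Lemma 9.** *In every window there are flows $f_u$, $u\in V$, such that $f_u$ has total weight $q$ and all its walks end at $u$. Their loads satisfy*
$$f_u(x,t)\le1,\qquad\sum_{u\in V}f_u(x,t)\le q\,b(x).$$

*Proof.* Contract each fibre to a node. This gives a connected temporal graph on $q$ nodes, which we consider at times $0,\dots,q-1$ of the window. Fix a node $S$. We claim that there are $q$ walks that start at time 0 and end at $S$, no two of which occupy the same node at the same time.

Otherwise, by Menger's theorem, a set $C$ of at most $q-1$ node–time pairs meets all walks from time 0 to $S$. Let $c_t$ be the number of its pairs with time $t$. Let $X_t$ be the set of nodes that cannot be occupied at time $t$ by a walk from time 0 avoiding $C$. Then $S\in X_t$ for all $t$, and $|X_0|=c_0$.

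Whenever $|X_t|<q$, connectivity gives $|X_{t+1}|\le|X_t|-1+c_{t+1}$. By induction,
$$|X_t|\le c_0+\dots+c_t-t\le q-1-t.$$
For $t=q-1$ this contradicts $S\in X_t$, and the claim follows.

For $u\in S$, lift each of the $q$ walks backwards from $u$. When the walk changes fibre, choose a uniform neighbour in the preceding fibre, and otherwise wait. Let $f_u$ be the sum of these $q$ probability distributions on walks.

At most one of the $q$ walks is in $S_x$ at time $t$, so $f_u(x,t)\le1$. If $u$ is uniform in $S$, then by biregularity every lifted position is uniform in its fibre. Thus $\sum_{u\in S}f_u(x,t)\le|S|/|S_x|$. Summing over $S$ gives $n/|S_x|\le q\,b(x)$. ∎

Put
$$\lambda=\lceil\log n\rceil,\qquad p=\lceil q/\lambda^2\rceil,\qquad\zeta=\frac{q}{6\lambda^2b(V)}.$$
Below we use a schedule of polynomially many windows, fixed in advance. We choose a partition $V=V_1\cup\dots\cup V_p$ such that, in all these windows,
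$$\sum_{u\in V_j}f_u(x,t)\le3\lambda^2b(x)\qquad\text{for all }j,x,t. \tag{5}$$
To see that one exists, assign the vertices to classes independently and uniformly. By Lemma 9, the product $\prod_{u\in V_j}(1+f_u(x,t))$ has expectation at most $e^{\lambda^2b(x)}$. If the corresponding inequality in (5) fails, this product exceeds $2^{3\lambda^2b(x)}$, because $1+a\ge2^a$ on $[0,1]$. Each inequality therefore fails with probability at most $2^{-\lambda^2}$, and a union bound applies.

Give each $u\in V_j$ the weight $\omega(u)=2^j$. By (5), any single class can be served within one window. The next lemma serves a constant fraction of the weight of an arbitrary set.

**Lemma 10.** *Let $U\subseteq V$, and consider a window that satisfies (5). There is a random walk in this window whose position always has distribution $\mu$, together with events $A_u$, $u\in U$, such that $A_u$ implies a visit to $u$ and*
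$$\Pr[A_u]\le\zeta,\qquad\sum_{u\in U}\omega(u)\Pr[A_u]\ge\frac\zeta2\,\omega(U).$$

*Proof.* Form the time-expanded network of the window. Its nodes are the pairs $(x,t)$, with capacities $\mu(x)/2$, and its arcs are the permitted moves and waits. Join a source to the first time layer. For each $u\in U$, join all nodes $(u,t)$ to a collecting node, and join that node to the sink by an arc of capacity $\zeta$.

Write $U_j=U\cap V_j$. By (5), the flow $\frac\zeta q\sum_{u\in U_j}f_u$ is feasible, and its value is $\zeta|U_j|$.

Start with all sink arcs closed. For $j=p,p-1,\dots,1$, open the sink arcs of $U_j$ and augment to a maximum flow. A simple augmenting path never decreases the flow on a sink arc. So the final amounts $z(u)$ on these arcs satisfy $z(U_j\cup\dots\cup U_p)\ge\zeta|U_j|$ for every $j$. Hence
$$\sum_{u\in U}\omega(u)z(u)\ge\sum_{j=1}^p2^{j-1}z(U_j\cup\dots\cup U_p)\ge\frac\zeta2\,\omega(U).$$

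Decompose the final flow into weighted walks. The agent follows each of them with probability equal to its weight. Let $A_u$ be the event that it follows one ending at $u$, so that $\Pr[A_u]=z(u)$. With the remaining probability the agent is *free*, and it is placed so that the overall initial distribution is $\mu$. The agent also becomes free when its prescribed walk ends.

It remains to move the free mass so as to preserve $\mu$. Suppose that in some step the prescribed walks carry mass $\phi(x,y)$ from $x$ to $y\ne x$. Since the snapshot is undirected, we may move free mass $\phi(x,y)$ from $y$ to $x$. There is enough free mass. Before the step, at least $\mu(y)/2$ is free at $y$, and the capacity after the step gives $\sum_x\phi(x,y)\le\mu(y)/2$. All other free mass waits. The net movement along every edge is zero, so the distribution remains $\mu$. ∎

**Theorem 11.** *A connected temporal graph with $n$ vertices and $q$ fibres can be explored from any vertex in $O(qn+n\log^3n)$ time steps.*

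*Proof.* Let $S_0$ be a smallest fibre, and let $s=|S_0|\le n/q$. A *connector of order $k$* uses $k+2$ windows as follows.

1. In the first window, go to a uniformly chosen reachable vertex of $S_0$.
2. In the next $k$ windows together, go to a uniformly chosen reachable vertex of $S_0$.
3. In the last window, choose a fibre $S$ with probability $\mu(S)$, and go to a uniformly chosen reachable vertex of $S$.

By Lemma 1, all these moves are possible, and the second has at least $\min\{k,s\}$ choices. By biregularity, the first move maps $\mu$ to the uniform distribution on $S_0$. The second preserves that distribution, and the third maps it to $\mu$. From any fixed start vertex, the distribution after the connector is therefore at most $(1+s/k)\mu$ pointwise.

Let $M=2^h$ be the least power of two with $M\zeta\ge1$. Then $M\zeta\le2$, $M=O(\lambda^2n/q)$ and $h=O(\lambda)$. A *round* begins with $n$ steps in which the agent moves to a vertex sampled from $\mu$. It continues with $M$ *service windows*. Between service windows $i$ and $i+1$ we put a connector of order $\lceil2^{v(i)}/\lambda\rceil$, where $2^{v(i)}$ is the largest power of two dividing $i$.

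A round contains at most $4M+hM/\lambda=O(M)$ windows, so it takes $O(n\lambda^2)$ steps. We schedule $O(p+\log n)$ rounds and choose the partition satisfying (5) for this schedule.

Let $U$ be the set of unvisited vertices at the start of a round. In each service window, run the walk of Lemma 10 for $U$, conditioned on starting at the current vertex. Let $A_{i,u}$ be the event for $u$ in service window $i$.

If $2^j\le i'-i<2^{j+1}$, a connector of order at least $2^j/\lambda$ lies between service windows $i$ and $i'$. All service windows and connectors preserve $\mu$, so
$$\Pr[A_{i,u}\cap A_{i',u}]\le\Pr[A_{i,u}]\,\zeta\,(1+s\lambda2^{-j}).$$
For fixed $i$, the factors $\zeta(1+s\lambda2^{-j})$ sum over $i'>i$ to at most
$$M\zeta+h\zeta s\lambda\le2+\frac{h}{6\lambda}=O(1).$$
Thus $Y_u=\sum_i\mathbf 1_{A_{i,u}}$ satisfies $\mathbb EY_u^2\le C\,\mathbb EY_u$ for an absolute constant $C$. It follows that $\Pr[Y_u>0]\ge\mathbb EY_u/C$. By Lemma 10, the expected weight of the vertices of $U$ visited in the round is at least
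$$\frac1C\sum_{i=1}^M\sum_{u\in U}\omega(u)\Pr[A_{i,u}]\ge\frac{M\zeta}{2C}\,\omega(U)\ge\frac{\omega(U)}{2C}.$$

In each round, choose an outcome that achieves at least this value. The initial weight is at most $n2^p$, and every vertex has weight at least 2. No vertex remains after $O(p+\log n)$ rounds. The total time is $O((p+\log n)n\lambda^2)=O(qn+n\log^3n)$. ∎

## 5 Upper Bound for TRP

As in [8], the agents meet in a smallest class of vertices that both can identify. Its small size cancels the factor $q$ in Corollary 7.

**Theorem 12.** *There is a pair of deterministic programs with which two agents meet within $O(n\log n)$ time steps in every connected temporal graph on $n$ vertices. There is also a single program, using private random choices, with which they meet in expected time $O(n)$.*

*Proof.* Each agent computes the Weisfeiler–Leman colouring and selects a smallest fibre $S$, breaking ties by colour name. Both select the same set, and $|S|\le n/q$. Both move to $S$ during the first $n$ steps.

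In the deterministic solution, one agent then waits while the other explores $S$. By Corollary 7, this takes $O(n\log n)$ steps.

In the randomized solution, time is divided into phases of $3n$ steps. In each phase, each agent tosses a fair coin to decide between waiting and running the random walk of Corollary 7. With probability $1/2$ exactly one of them waits, and the other then finds it with probability at least $\gamma$. The expected number of phases is at most $2/\gamma$. ∎

The deterministic bound matches the lower bound of [8]. That result gives single-orbit temporal graphs on which any pair of deterministic programs needs $\Omega(n\log n)$ steps from suitable start vertices. The randomized bound is optimal already for agents at the ends of a static path.

## 6 Efficient Computations

Random choices were used above to prove that good walks exist. They can be removed by conditional expectations, as in [11].

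**Proposition 13.** *The walks of Theorems 8 and 11, and the deterministic walks of Theorem 12, can be computed in deterministic time polynomial in the size of $\mathcal G$.*

*Proof.* The constructions in Lemmas 2–4 use only shortest paths, balls, reachable sets and sumsets. In Lemma 5, round the hole lengths to rationals within a constant factor. Then choose each offset to minimize the length deleted at its level, which requires checking polynomially many cases. Lemmas 9 and 10 use maximum flows, path decompositions and products of rational stochastic matrices.

To find a partition satisfying (5), assign the vertices one at a time, minimizing the conditional expectation of
$$\sum 2^{-3\lambda^2b(x)}\prod_{u\in V_j}\big(1+f_u(x,t)\big),$$
where the sum is over all windows and all $j,x,t$. This expectation starts below 1, so the final partition violates no inequality.

Each resulting random walk is generated by a Markov chain with polynomially many states and rational probabilities of polynomial bit length. A state records the time, the position, and a bounded number of further vertices or indices, such as the flow path being followed. Dynamic programming gives the probability of visiting a specified vertex from any state. We can therefore fix the transitions one at a time without decreasing the expected number, or weight, of newly visited vertices. ∎

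## 7 Conclusions & Future Work

The worst-case time for deterministic temporal rendezvous is $\Theta(n\log n)$, and the optimal expected time with randomization is $\Theta(n)$. With at most $r$ orbits, the worst-case exploration time is $\Theta(n\log n)$ for bounded $r$ and $\Theta(rn)$ for $r\ge\log^3n$.

We conjecture that the exploration time is $\Theta(rn+n\log n)$ for all $r$. We have not proved this when $r$ is unbounded and $o(\log^3n)$. The obstacle to combining our two methods is that the flows of Lemma 10 can disturb the one-directional motion of Lemma 4. It would also be useful to reduce the constants arising from Lemma 2, which are very large.

## References

1. S. Alpern. The rendezvous search problem. *SIAM J. Control Optim.* 33(3):673–683, 1995.
2. L. Babai and M. Szegedy. Local expansion of symmetrical graphs. *Combin. Probab. Comput.* 1, 1992.
3. P. Bastide, C. Groenland, L. Michel and C. Rambaud. Improved exploration of temporal graphs. Preprint, 2025.
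4. I. Benjamini, H. Finucane and R. Tessera. On the scaling limit of finite vertex transitive graphs with large diameter. arXiv:1203.5624.
5. D. Carnevale. Hiding a vertex from the temporal explorer: a lower bound for degree-bounded temporal graphs. arXiv:2610.06228, 2026.
6. T. Coulhon and L. Saloff-Coste. Isopérimétrie pour les groupes et les variétés. *Rev. Mat. Iberoamericana* 9, 1993.
7. M. DeVos and B. Mohar. Small separations in vertex transitive graphs. arXiv:1110.4885.
8. K. Dogeas, T. Erlebach, F. Kammer, J. Meintrup and W. K. Moses Jr. Exploiting automorphisms of temporal graphs for fast exploration and rendezvous. *ICALP 2024*, LIPIcs 297, 55:1–55:18. arXiv:2312.07140.
9. J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.
10. T. Erlebach, M. Hoffmann and F. Kammer. On temporal graph exploration. *J. Comput. Syst. Sci.* 119:1–18, 2021.
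11. F. Kammer, S. Kiefer and J. Meintrup. Temporal exploration and rendezvous via Weisfeiler–Leman colorings. arXiv:2610.30123, 2026.
12. F. T. Leighton, B. M. Maggs, A. G. Ranade and S. B. Rao. Randomized routing and sorting on fixed-connection networks. *J. Algorithms* 17, 1994.
13. O. Michail and P. G. Spirakis. Traveling salesman problems in temporal graphs. *Theoret. Comput. Sci.* 634:1–23, 2016.
14. S. V. Skresanov. On directed and undirected diameters of vertex-transitive graphs. arXiv:2312.12943.
15. B. Weisfeiler and A. Leman. The reduction of a graph to canonical form and the algebra which appears therein. *Nauchno-Tekhnicheskaya Informatsiya*, Ser. 2, no. 9, 1968.
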